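\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\alph*),leftmargin=*,topsep=1mm,itemsep=1mm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{con}[thm]{Construction}
\newtheorem{cnv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
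\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sF}{\underline{\mathcal{F}}}
\newcommand{\ol}{\overline}
\newcommand{\monic}{\rightarrowtail}
\newcommand{\epic}{\twoheadrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\MCM}{MCM}
\newcommand{\mMor}{\Mor^{\mathrm{m}}}

\title[Decompositions of stable monomorphism categories]{On the classification of semiorthogonal decompositions\\ of stable monomorphism categories}
\author{Claude}
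\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18G80; Secondary 18G65, 16G20, 13C14}
\keywords{Monomorphism category, semiorthogonal decomposition, noncrossing partition, Calabi--Yau category, Gorenstein ring.}

\begin{document}

\begin{abstract}
We classify the semiorthogonal decompositions of the stable monomorphism category of an acyclic quiver over a Frobenius category in two cases: the stable coefficient category is connected, Krull--Schmidt and weakly Calabi--Yau, or it is the singularity category of a singular henselian Gorenstein local ring. The decompositions correspond to the noncrossing partitions of the quiver, independently of the coefficients. For chains of $l$ monomorphisms, this extends the $l(l+2)$ decompositions of Frank and Schulze to a complete list, counted by a Catalan number, and determines all polygons of recollements. The listed decompositions exist over every Frobenius category. Under a Krull--Schmidt hypothesis, we characterize them by one vanishing condition. As an application, we prove a Jordan--H\"older theorem and recover the stable coefficient category from the stable monomorphism category.
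\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A theorem of Ingalls and Thomas identifies the thick subcategories of the representations of a Dynkin quiver over a field with noncrossing partitions, see \cite{IT09}. For any finite acyclic quiver $Q$, the poset $\NC(Q)$ of noncrossing partitions still classifies the semiorthogonal decompositions of the bounded derived category, see \cite{IS10} and \cite{HK16}.

Monomorphism categories arise when vector spaces are replaced by the objects of a Frobenius category $\F$. The chains
\[
X\colon\; X^0 \monic X^1 \monic \cdots \monic X^l
\]
of admissible monics in $\F$ form a Frobenius category, see \cite{Che11} and \cite{BM24}, whose stable category we denote by $\M_l$. Invariant subspaces of nilpotent operators and matrix factorizations with $l+2$ factors lead to categories of this form, see \cite{RS08} and \cite{FS25b}. Building on work of Iyama, Kato, and Miyachi \cite{IKM16}, Frank and Schulze constructed $l(l+2)$ semiorthogonal decompositions of $\M_l$ and arranged them in polygons of recollements, see \cite[Props.~4.1, 4.4, Cor.~4.7]{FS25a}. For matrix factorizations, Lehmann and Sibilla obtained a decomposition with $l+1$ components from root stacks, see \cite[Thm.~B]{LS26}. These results leave open which other decompositions exist.

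In this article, we answer this question for large classes of coefficients, and for all acyclic quivers. We begin by enlarging the list. Set $X^{-1}:=0$, and associate with a partition $\pi$ of $\{-1,0,\dots,l\}$ the subcategory
\[
\K_\pi := \{X\in\M_l \mid X^q/X^p \text{ is projective whenever $p<q$ lie in one block of } \pi\}.
\]
We write $\kappa$ for the \emph{Kreweras complement} of noncrossing partitions, see Notation~\ref{ntn:kreweras}.

\begin{thmA}\label{A}
For any Frobenius category $\F$ and any noncrossing partition $\pi$ of $\{-1,\dots,l\}$, the pair $(\K_\pi,\K_{\kappa\pi})$ is a semiorthogonal decomposition of $\M_l$. If $\sF\neq0$, these $\frac1{l+3}\binom{2l+4}{l+2}$ decompositions are distinct.
\end{thmA}

The decompositions of Frank and Schulze are those where $\pi$ has exactly one block with more than one element, and this block is a proper cyclic interval.

For a finite acyclic quiver $Q$, there is an analogous stable monomorphism category $\M_Q=\M_Q(\F)$, which equals $\M_l$ for the \emph{linear} quiver $0\to\cdots\to l$. Each element of $\NC(Q)$ defines a semiorthogonal decomposition of $\M_Q$. We call these decompositions \emph{constant}. For the linear quiver, they are the ones in Theorem~\ref{A}. Their construction is a transfer from the case of a field, in the spirit of the abstract representation theory of Groth and \v{S}\v{t}ov\'i\v{c}ek \cite{GS16}. Our main results concern the converse.

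We call $\sF$ \emph{connected} if it is nonzero and not a product of two nonzero triangulated subcategories. Each $X\in\M_Q$ has a \emph{Nakayama transform} $\nu X$, see Construction~\ref{con:nu}. In the linear case, $\nu X\cong\Sigma\Theta^{-1}X$, where $\Theta$ is the rotation from \cite[Con.~5.3]{FS25a}.

\begin{thmA}\label{B}
Let $\sF$ be connected and Krull--Schmidt. If $Q$ is not linear, suppose that the residue division rings of the indecomposable objects of $\sF$ are finite-dimensional over their centers. Then a semiorthogonal decomposition $(\U,\V)$ of $\M_Q$ is constant if and only if $\Hom(\V,\nu\U)=0$.

For the linear quiver, this condition reads $\Hom(\Theta\V,\U)=0$. If $\sF$ is hom-finite over a field and has a Serre functor $S$, it says that $\V$ is closed under termwise application of $S$.
\end{thmA}

In the two following situations, the condition holds automatically. Recall that $\sF$ is \emph{weakly Calabi--Yau} if some power of $\Sigma$ is a Serre functor.

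\begin{thmA}\label{C}
Suppose that
\begin{enumerate}
\item $\sF$ is connected, idempotent complete, hom-finite over a field, and weakly Calabi--Yau, or
\item $\F$ is the category of maximal Cohen--Macaulay modules over a non-regular henselian Gorenstein local ring.
\end{enumerate}
Then, for any finite acyclic quiver $Q$, all semiorthogonal decompositions of $\M_Q$ are constant, and they form a poset isomorphic to $\NC(Q)$. In particular, Theorem~\ref{A} lists all semiorthogonal decompositions of $\M_l$, and the $m$-gons of recollements in $\M_l$ are the families $(\K_{\kappa^k\pi})_{k\in\ZZ/m\ZZ}$ with $\kappa^m\pi=\pi$.
\end{thmA}

There is no restriction on the representation type of $Q$ or $\F$. In (b), the singularity need not be isolated, and the ring need not contain a field. As an application, we obtain a \emph{Jordan--H\"older theorem}:

\begin{thmA}\label{D}
Let $\F$ be as in Theorem~\ref{C}, and let $Q$ have $n$ vertices. Any semiorthogonal decomposition of $\M_Q$ of finite length refines to one with $n$ components, each triangle equivalent to $\sF$, which admits no further refinement. For $\M_l$, there are $(l+2)^l$ such finest decompositions. If $\F'$ is also as in Theorem~\ref{C}, a triangle equivalence $\M_Q(\F)\simeq\M_{Q'}(\F')$ implies that $\sF\simeq\sF'$ and that $Q'$ has $n$ vertices.
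\end{thmA}

The closest earlier classifications rely on additional structure of the coefficients. Antieau and Stevenson describe the thick subcategories of perfect complexes for Dynkin quivers over a commutative noetherian ring by passing to residue fields, see \cite[\S5]{AS16}. K\"ohler treats standard algebraic triangulated categories with finitely many indecomposables, see \cite{Koh10}. Pirozhkov shows that the decompositions of a product with a stably semiorthogonally indecomposable variety come from the other factor, see \cite{Pir23}. This excludes K3 surfaces containing a smooth rational curve, to which Theorem~\ref{C} applies, see Example~\ref{exa}. For the quiver with one vertex, Theorem~\ref{C}.(a) is the familiar indecomposability of Calabi--Yau categories, see \cite{Bri99}.

Our proof uses no tensor structure on $\sF$. Its key step concerns the free representation on an indecomposable object $C$ of $\sF$. We show that all terms of its $\V$-component are direct sums of copies of $C$. This component is then a rigid representation over the local ring $\End(C)$, and hence defined over $\ZZ$.

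\smallskip

Theorem~\ref{A} is contained in Theorem~\ref{thm:linear}. Theorem~\ref{B} combines Theorem~\ref{thm:main}, Lemma~\ref{lem:theta}, and Proposition~\ref{prp:serre}. Theorems~\ref{C} and~\ref{D} are proved as Corollaries~\ref{cor:all} and~\ref{cor:JH}.

\section{Monomorphism categories of quivers}

In this section, we define $\M_Q$ and express its morphisms in terms of $\sF$. With each integral representation of $Q$, we associate an adjoint pair of functors between these two categories.

\smallskip

Throughout, $\F$ is a Frobenius category with stable category $\sF$, and $Q$ is a finite acyclic quiver with $n\geq1$ vertices and arrows $a\colon sa\to ta$. We order the vertices such that $sa<ta$. Subcategories are full and closed under isomorphisms. For $A\in\F$, we fix $A\monic I(A)$ and $P(A)\epic A$ with $I(A)$ and $P(A)$ projective.

We use the five lemma, the Noether isomorphism, and the $3\times3$ lemma for exact categories, see \cite[Cor.~3.2, Lem.~3.5, Cor.~3.6]{Buh10}. Short exact sequences give distinguished triangles in the stable category, see \cite[\S I.2]{Hap88}. Exact functors preserving projectives induce triangulated functors, see \cite[Prop.~7.3]{IKM16}, and adjoints of triangulated functors are triangulated, see \cite[Lem.~5.3.6]{Nee01}. We abbreviate $\Hom^*(X,Y):=\bigoplus_k\Hom(X,\Sigma^kY)$.

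\begin{dfn}
A \textbf{semiorthogonal decomposition of length $m$} of a triangulated category $\T$ is a sequence $(\T_1,\dots,\T_m)$ of triangulated subcategories which generate $\T$ as a triangulated category and satisfy $\Hom(\T_j,\T_k)=0$ for $j<k$. If no length is mentioned, then $m=2$. Decompositions $(\U,\V)$ are ordered by inclusion of $\U$, and we allow $\U=0$ or $\V=0$. An \textbf{$m$-gon of recollements} is a family $(\U_k)_{k\in\ZZ/m\ZZ}$ such that each $(\U_k,\U_{k+1})$ is a semiorthogonal decomposition.
\end{dfn}

For a decomposition $(\U,\V)$, the subcategories $\U={}^\perp\V$ and $\V=\U^\perp$ are thick. Each object lies in a distinguished triangle $U\to X\to V$ with $U\in\U$ and $V\in\V$, and $X\mapsto V$ is left adjoint to the inclusion of $\V$.

\begin{ntn}
Let $\C$ be an additive category.
\begin{enumerate}
\item We write $\Mor_Q(\C)$ for the category of representations $X=(X^i,X^a)$ of $Q$ in $\C$, and set
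\[X^{\to j}:=(X^a)_a\colon\bigoplus_{ta=j}X^{sa}\to X^j.\]

\item For $X,Y\in\Mor_Q(\C)$, we consider the maps
\begin{align*}
d_{X,Y}&\colon\bigoplus_i\Hom(X^i,Y^i)\to\bigoplus_a\Hom(X^{sa},Y^{ta}), & d(f)^a&=Y^af^{sa}-f^{ta}X^a,\\
\partial_{Y,X}&\colon\bigoplus_a\Hom(Y^{ta},X^{sa})\to\bigoplus_i\Hom(Y^i,X^i), & \partial(g)^i&=\sum_{sa=i}g^aY^a-\sum_{ta=i}X^ag^a.
\end{align*}
Both are natural in $X$ and $Y$. The kernel of $d_{X,Y}$ is $\Hom(X,Y)$, and its cokernel classifies the termwise split extensions of $X$ by $Y$.

\item A \textbf{lattice} is a representation $M$ of $Q$ in finitely generated free abelian groups. For $A\in\C$, it gives an object $M\otimes A\in\Mor_Q(\C)$. The lattices $P_i$ and $I_i$, with bases the paths starting and ending in $i$, respectively, satisfy
\[\Hom(P_i\otimes A,X)=\Hom(A,X^i)\quad\text{and}\quad\Hom(X,I_i\otimes A)=\Hom(X^i,A).\]
We set $\Lambda:=\bigoplus_iP_i$. This is the free $\ZZ Q$-module of rank one.
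\end{enumerate}
\end{ntn}

For lattices $M$ and $N$, the trace pairing identifies $\partial_{N,M}$ with the $\ZZ$-dual $d_{M,N}^*$ of $d_{M,N}$. Hence,
\begin{equation}\label{eq:tensor}
d_{M\otimes A,N\otimes B}=d_{M,N}\otimes\Hom(A,B)\quad\text{and}\quad\partial_{N\otimes B,M\otimes A}=d_{M,N}^*\otimes\Hom(B,A).
\end{equation}

\begin{lem}\label{lem:induction}
Let $X,Y\in\Mor_Q(\C)$.
\begin{enumerate}
\item If, for each $j$, all morphisms $\bigoplus_{ta=j}X^{sa}\to Y^j$ factor through $X^{\to j}$, then $d_{X,Y}$ is surjective.
\item If each $X^{\to j}$ is a monomorphism, then $\partial_{Y,X}$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
The equation $d(f)=g$ says that $f^jX^{\to j}=(Y^af^{sa}-g^a)_{ta=j}$ for all $j$. In (a), it can be solved by ascending induction on $j$. The equation $\partial(g)=0$ says that $X^{\to j}\circ(g^a)_{ta=j}=\sum_{sa=j}g^aY^a$ for all $j$. In (b), descending induction on $j$ gives $g=0$.
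\end{proof}

\begin{dfn}
The \textbf{monomorphism category} $\mMor_Q(\F)$ consists of all $X\in\Mor_Q(\F)$ for which each $X^{\to j}$ is an admissible monic.
\end{dfn}

The next two propositions are known in closely related settings, see \cite{BM24} for linear quivers, and \cite{LZ13} and \cite{GKKP23} for abelian coefficients. We give the arguments for exact coefficients.

\begin{prp}
With the termwise exact structure, $\mMor_Q(\F)$ is a Frobenius category. Its projective objects are those with projective terms.
\end{prp}

\begin{proof}
By the five lemma, $\mMor_Q(\F)$ is closed under extensions in $\Mor_Q(\F)$, and hence exact. Let $J\in\mMor_Q(\F)$ have projective terms. Then each $J^{\to j}$ splits. Any short exact sequence in $\mMor_Q(\F)$ which starts or ends in $J$ splits termwise, and then splits by Lemma~\ref{lem:induction}.(a). So $J$ is projective and injective. It remains to find short exact sequences $Z\monic J\epic X$ and $X\monic J\epic Y$ with such objects $J$, for any $X\in\mMor_Q(\F)$.

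For the first one, take the canonical morphism $J:=\bigoplus_iP_i\otimes P(X^i)\to X$. The induced morphism $\coker J^{\to j}=P(X^j)\to\coker X^{\to j}$ is an admissible epic. By induction on $j$ and the five lemma, so is $J^j\to X^j$. The kernel $Z$ lies in $\mMor_Q(\F)$ by the $3\times3$ lemma.

For the second one, suppose that $X^i\monic J^i\epic Y^i$ is constructed for $i<j$. Let $W$ be the pushout of $X^{\to j}$ and $\bigoplus_{ta=j}X^{sa}\monic\bigoplus_{ta=j}J^{sa}$. Set $J^j:=I(W)$ and $Y^j:=J^j/X^j$. Then $J^{\to j}$ is an admissible monic, and so is $Y^{\to j}\colon W/X^j\to J^j/X^j$, by the Noether isomorphism.
\end{proof}

\begin{ntn}
We write $\M_Q$ for the stable category of $\mMor_Q(\F)$. The triangulated functors $X\mapsto X^i$ combine to a functor $\M_Q\to\Mor_Q(\sF)$, $X\mapsto\ol X$. It satisfies $\ol{\Sigma X}\cong\Sigma\ol X$, where $\Sigma$ acts termwise on the right.
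\end{ntn}

\begin{prp}\label{prp:hom}\
\begin{enumerate}
\item The objects $P_i\otimes A$ generate $\M_Q$ as a triangulated category, and $\Hom_{\M_Q}(P_i\otimes A,Y)=\Hom_{\sF}(A,Y^i)$.
\item For $X,Y\in\M_Q$, there is an exact sequence
\[0\to\coker d_{\ol X,\Sigma^{-1}\ol Y}\to\Hom_{\M_Q}(X,Y)\to\Hom(\ol X,\ol Y)\to0.\]
In particular, $\Hom^*(X,Y)=0$ if and only if $d_{\ol X,\Sigma^k\ol Y}$ is bijective for all $k$.
\item For any $W\in\Mor_Q(\F)$, there is a morphism $\rho\colon X\to W$ with $X\in\mMor_Q(\F)$ whose terms are isomorphisms in $\sF$.
\item The functor $X\mapsto\ol X$ induces a bijection on isomorphism classes.
\end{enumerate}
\end{prp}

\begin{proof}
The adjoint functors $P_i\otimes-$ and $(-)^i$ are exact and preserve projectives, so their adjunction passes to the stable categories. The standard resolution
\begin{equation}\label{eq:std}
\bigoplus_aP_{ta}\otimes X^{sa}\monic\bigoplus_iP_i\otimes X^i\epic X
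\end{equation}
is termwise split exact, and gives a distinguished triangle in $\M_Q$. This proves (a). The functor $\Hom(-,Y)$ turns its first morphism into $d_{\ol X,\ol Y}$, and (b) follows from the long exact sequence.

For (c), we proceed by induction on $j$. With $B:=\bigoplus_{ta=j}X^{sa}$, set $X^j:=W^j\oplus I(B)$, and let $\rho^j$ be the projection. Let $X^{\to j}$ have the components $(W^a\rho^{sa})_a$ and $B\monic I(B)$. It is an admissible monic by \cite[Prop.~2.12]{Buh10}.

Any representation in $\sF$ lifts to $\F$ arrow by arrow. So the functor in (d) is essentially surjective by (c), and it is full by (b). If $\ol f$ is an isomorphism, then the cone of $f$ has projective terms, and $f$ is an isomorphism.
\end{proof}

\begin{cnv}
By Proposition~\ref{prp:hom}.(d), we regard representations in $\sF$, such as $M\otimes A$, as objects of $\M_Q$ defined up to isomorphism. For $X,Y\in\M_Q$, the maps $d_{X,Y}$ and $\partial_{Y,X}$ are always formed in $\sF$.
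\end{cnv}

\begin{con}[The functors $F_M$]
Let $M$ be a lattice. For $X\in\mMor_Q(\F)$, consider the morphism
\[\bigoplus_a(M^{ta})^*\otimes X^{sa}\to\bigoplus_i(M^i)^*\otimes X^i\]
with components $1\otimes X^a$ and $-(M^a)^*\otimes1$. It is triangular with diagonal entries $(M^j)^*\otimes X^{\to j}$, and hence an admissible monic by the five lemma. Its cokernel $F_MX$ satisfies
\[\Hom_\F(F_MX,A)=\Hom_{\Mor_Q(\F)}(X,M\otimes A).\]
In particular, $F_M(P_i\otimes B)=(M^i)^*\otimes B$ and $F_{I_i}X=X^i$. The functor $F_M$ is exact by the $3\times3$ lemma, and it preserves projectives. It thus induces a triangulated functor $F_M\colon\M_Q\to\sF$.
\end{con}

\begin{lem}\label{lem:adjoint}
The functor $F_M$ has a right adjoint $G_M\colon\sF\to\M_Q$, and $\ol{G_MA}\cong M\otimes A$ naturally in $A$.
\end{lem}

\begin{proof}
Choose $\rho\colon Y\to M\otimes A$ as in Proposition~\ref{prp:hom}.(c). It corresponds to a morphism $F_MY\to A$, which induces a natural map $\Hom_{\M_Q}(X,Y)\to\Hom_{\sF}(F_MX,A)$. For $X=P_i\otimes B$, this is the bijection $\Hom_{\sF}(B,\rho^i)$. By Proposition~\ref{prp:hom}.(a) and the five lemma, it is bijective for all $X$. So $G_M$ exists. The adjunction for the objects $P_i\otimes B$ gives the natural isomorphism.
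\end{proof}

\section{Exceptional lattices}

In this section, we collect the required facts on exceptional sequences. We deduce that rigid representations over suitable local rings are defined over $\ZZ$.

\smallskip

For a lattice $M$, the sequence \eqref{eq:std} is a projective resolution. So $d_{M,H}$ computes $\RHom(M,H)$ for any $\ZZ Q$-module $H$.

\begin{dfn}
We write $M\perp H$ if $\Hom(M,H)=0=\Ext^1(M,H)$. A lattice $M$ is \textbf{exceptional} if $\End(M)=\ZZ$ and $\Ext^1(M,M)=0$. A finite-dimensional module over a finite-dimensional hereditary algebra with $n$ simple modules is \textbf{exceptional} if it is indecomposable without self-extensions. In both cases, a sequence $(M_1,\dots,M_r)$ of exceptional objects is \textbf{exceptional} if $M_j\perp M_k$ for $j<k$, and \textbf{complete} if $r=n$.
\end{dfn}

This order is opposite to the customary one, to match our semiorthogonal decompositions. We do not distinguish between isomorphic exceptional objects.

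\begin{thm}[{\cite[\S4]{HR82}, \cite{CB93}, \cite{Rin94}}]\label{thm:exc}
The following statements hold over any finite-dimensional hereditary algebra.
\begin{enumerate}
\item The distinct indecomposable summands of a module without self-extensions can be ordered into an exceptional sequence.
\item An exceptional sequence can be completed by inserting terms at any prescribed position. A complete one generates the bounded derived category, and each of its terms is determined by the others.
\item The braid group acts transitively on the complete exceptional sequences. Its $k$th generator moves the $k$th term to position $k+1$, keeps the terms outside these two positions, and fills position $k$ in the unique possible way.\qed
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Lem.~1, Thms.~1, 2]{CB96}}]\label{thm:CB}
For any field $K$, the assignment $M\mapsto M\otimes K$ is a bijection from the exceptional lattices to the exceptional $KQ$-modules. For exceptional lattices $M$ and $N$, the group $\Ext^1(M,N)$ is free.\qed
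\end{thm}

\begin{rmk}\label{rmk:split}
For exceptional lattices, $d_{M,N}$ is thus the direct sum of an isomorphism and a zero map between free abelian groups. For any abelian group $G\neq0$, it follows that
\[M\perp N\iff d_{M,N}\otimes G\text{ is bijective}\iff d_{M,N}^*\otimes G\text{ is bijective}.\]
In particular, exceptional sequences of lattices correspond to those over any field.
\end{rmk}

\begin{dfn}\label{dfn:cut}
A complete exceptional sequence $(M_1,\dots,M_n)$ of lattices and an index $r\in\{0,\dots,n\}$ define two sets of exceptional lattices
\[\X:=\{M\mid M\perp M_k\text{ for all }k>r\}\quad\text{and}\quad\Y:=\{N\mid M_k\perp N\text{ for all }k\leq r\}.\]
We call any such pair $(\X,\Y)$ a \textbf{cut}. Cuts are ordered by inclusion of $\X$.
\end{dfn}

\begin{lem}\label{lem:cut}
In Definition~\ref{dfn:cut}, the thick subcategories $\thick(M_1,\dots,M_r)$ and $\thick(M_{r+1},\dots,M_n)$ form a semiorthogonal decomposition of the category of perfect $\ZZ Q$-complexes. In particular, they contain $\X$ and $\Y$, respectively, and $\X={}^\perp\Y$ and $\Y=\X^\perp$ among exceptional lattices.
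\end{lem}

\begin{proof}
Given a perfect complex $Z_0$, let $Z_k$ be the cone of the evaluation $\RHom(M_k,Z_{k-1})\otimes^L_\ZZ M_k\to Z_{k-1}$. By induction, $\RHom(M_j,Z_k)=0$ for $j\leq k$. For each prime $p$, the complex $Z_n\otimes^L\ZZ/p$ is then right orthogonal to a complete exceptional sequence, and vanishes by Theorem~\ref{thm:exc}.(b). Since $Z_n$ has finitely generated cohomology groups, it is zero. The claims follow.
\end{proof}

By Theorem~\ref{thm:CB}, cuts correspond to the thick subcategories of $\QQ Q$-modules generated by exceptional sequences. Let $\NC(Q)$ be the interval below the Coxeter element in the absolute order on the Weyl group of $Q$. The theorem of Ingalls--Thomas and Igusa--Schiffler takes the following form:

\begin{thm}[{\cite[Thm.~1.2]{HK16}}]\label{thm:NC}
The poset of cuts is isomorphic to $\NC(Q)$.\qed
\end{thm}

\begin{dfn}
We call a local ring \textbf{$Q$-admissible} if $Q$ is linear, or if the residue division ring is finite-dimensional over its center.
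\end{dfn}

\begin{lem}\label{lem:division}
Let $D$ be a $Q$-admissible division ring, and $W$ a representation of $Q$ in finite-dimensional right $D$-vector spaces.
\begin{enumerate}
\item If $d_{W,W}$ is surjective, then $W\cong N\otimes D$, where $N$ is a direct sum of exceptional lattices and $\Ext^1(N,N)=0$.
\item If $\partial_{W,W}$ is surjective, then $W=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), it suffices to write $W\cong N\otimes D$ with $N$ a direct sum of exceptional lattices. Indeed, $\Ext^1(N,N)$ is then free, and $\Ext^1(N,N)\otimes D=\coker d_{W,W}=0$.

If $Q$ is linear, then every $W$ is a direct sum of interval representations, and hence of this form. By \eqref{eq:tensor} and Remark~\ref{rmk:split}, the cokernel of $\partial_{W,W}$ is $\End(N)^*\otimes D$. This gives (b).

Now let $D$ be finite-dimensional over its center $K$. Then $W$ is a module over the finite-dimensional hereditary algebra $H:=KQ\otimes_KD^{\mathrm{op}}$, and $\Ext^1_H(W,W)=\coker d_{W,W}$. The functor $-\otimes_KD$ preserves complete exceptional sequences. By Theorem~\ref{thm:exc}.(c), it commutes with the braid group action, and so reaches all complete exceptional sequences of $H$-modules. Therefore, each exceptional $H$-module is of the form $M\otimes D$ for an exceptional lattice $M$, and (a) follows. For (b), the sum of the reduced traces is a nonzero linear form on $\bigoplus_i\End_D(W^i)$ if $W\neq0$. It vanishes on the image of $\partial_{W,W}$, since $g^aW^a$ and $W^ag^a$ have the same reduced trace.
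\end{proof}

The following lifting argument is standard for rigid modules, compare \cite{CB96} and \cite{GLS18}.

\begin{lem}\label{lem:local}
Let $C$ be an object of an additive category such that $E:=\End(C)$ is local and $Q$-admissible. Let $W$ be a representation of $Q$ whose terms are finite direct sums of copies of $C$. If $d_{W,W}$ is surjective, then $W\cong N\otimes C$ with $N$ as in Lemma~\ref{lem:division}.(a).
\end{lem}

\begin{proof}
Using $\Hom(C,-)$, we view $W$ as a representation in finitely generated free right $E$-modules. Set $D:=E/\rad E$ and $W_0:=W\otimes_ED$. Matrices over $D$ lift to $E$, so $d_{W_0,W_0}$ is surjective. Lemma~\ref{lem:division}.(a) gives an isomorphism $f_0\colon N\otimes D\to W_0$.

The map $d_{N,W}$, formed over $\ZZ$, is a homomorphism of finitely generated free right $E$-modules. Its reduction $d_{N,W_0}\cong d_{N,N}\otimes D$ is surjective. By Nakayama's lemma, $d_{N,W}$ is split surjective, so its kernel maps onto that of $d_{N,W_0}$. Hence, $f_0$ lifts to a morphism $N\otimes E\to W$. Its terms are invertible modulo the radical, and thus invertible.
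\end{proof}

\section{Constant decompositions}

In this section, we turn cuts into semiorthogonal decompositions of $\M_Q$, and make them explicit for the linear quiver. The Frobenius category $\F$ is arbitrary.

\begin{ntn}
For a set $\X$ of lattices, let $\X_\F$ be the triangulated subcategory of $\M_Q$ generated by all $M\otimes A$ with $M\in\X$ and $A\in\sF$.
\end{ntn}

\begin{lem}\label{lem:thick}
Let $X\in\M_Q$ and $B\in\sF$, and let $N,N_1,\dots,N_m$ be lattices with $N\in\thick(N_1,\dots,N_m)$. If $\Hom^*(X,N_j\otimes B)=0$ for all $j$, then $\Hom^*(X,N\otimes B)=0$.
\end{lem}

\begin{proof}
For fixed $k$, the assignment $L\mapsto d_{X,L\otimes\Sigma^kB}$ is an additive functor from lattices to two-term complexes of abelian groups. It is exact, because short exact sequences of lattices split termwise. By totalization, it extends to a triangulated functor from perfect $\ZZ Q$-complexes to the derived category of $\ZZ$. Its kernel is thick, and Proposition~\ref{prp:hom}.(b) gives the claim.
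\end{proof}

\begin{thm}\label{thm:constant}
Let $(\X,\Y)$ be the cut defined by $(M_1,\dots,M_n)$ and $r$.
\begin{enumerate}
\item For any exceptional lattice $M$, the functor $G_M$ is a triangle equivalence $\sF\to\{M\}_\F$.
\item The sequence $(\{M_1\}_\F,\dots,\{M_n\}_\F)$ is a semiorthogonal decomposition of $\M_Q$ of length $n$.
\item The pair $(\X_\F,\Y_\F)$ is a semiorthogonal decomposition of $\M_Q$, where
\[\X_\F=\{M_1,\dots,M_r\}_\F=\bigcap_{N\in\Y}\ker F_N\quad\text{and}\quad\Y_\F=\{M_{r+1},\dots,M_n\}_\F.\]
\item If $\sF\neq0$ and $(\X',\Y')$ is another cut, then $\X_\F\subseteq\X'_\F$ if and only if $\X\subseteq\X'$.
\end{enumerate}
\end{thm}

\begin{proof}\
\begin{enumerate}[wide]
\item The map $d_{M,M}$ is split surjective with kernel $\ZZ$. By \eqref{eq:tensor} and Proposition~\ref{prp:hom}.(b), the map
\[\Hom(G_MA,G_MB)\to\Hom(M\otimes A,M\otimes B)=\Hom(A,B)\]
is bijective. It is left inverse to $G_M$ by Lemma~\ref{lem:adjoint}. So $G_M$ is a fully faithful triangulated functor.

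\item By \eqref{eq:tensor} and Proposition~\ref{prp:hom}.(b), $M\perp N$ implies $\Hom^*(M\otimes A,N\otimes B)=0$. This gives semiorthogonality. Starting from any $X_n\in\M_Q$, let $X_{k-1}$ be the cocone of the unit $X_k\to G_{M_k}F_{M_k}X_k$. By (a) and descending induction, $\Hom^*(X_{k-1},M_j\otimes B)=0$ for all $j\geq k$ and all $B$. Lemmas~\ref{lem:cut} and~\ref{lem:thick} then yield $\Hom(X_0^i,B)=\Hom(X_0,G_{I_i}B)=0$ for all $i$ and $B$. Hence, $X_0=0$.

\item By Lemma~\ref{lem:cut}, we have $\Hom(\X_\F,\Y_\F)=0$. These subcategories contain $\{M_1,\dots,M_r\}_\F$ and $\{M_{r+1},\dots,M_n\}_\F$, which are each other's orthogonals by (b). So both inclusions are equalities. The description of $\X_\F={}^\perp(\Y_\F)$ by kernels follows from Lemma~\ref{lem:adjoint}.

\item Fix $A\neq0$. For an exceptional lattice $M$ with $M\otimes A\in\X'_\F$, the map $d_{M,N}\otimes\End(A)$ is bijective for all $N\in\Y'$. Then $M\in\X'$ by Remark~\ref{rmk:split}. The other implication is clear.\qedhere
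\end{enumerate}
\end{proof}

\begin{dfn}
A semiorthogonal decomposition of $\M_Q$ is \textbf{constant} if it equals $(\X_\F,\Y_\F)$ for some cut $(\X,\Y)$.
\end{dfn}

\begin{ntn}[{\cite{Kre72}}]\label{ntn:kreweras}
A partition $\pi$ of $\{-1,\dots,l\}$, with equivalence relation $\sim$ and $|\pi|$ blocks, is \textbf{noncrossing} if $u<u'<v<v'$, $u\sim v$, and $u'\sim v'$ imply $u\sim u'$. Two elements $p<q$ lie in one block of its \textbf{Kreweras complement} $\kappa\pi$ if $[p,q-1]$ is a union of blocks of $\pi$. The map $\kappa$ permutes the $\frac1{l+3}\binom{2l+4}{l+2}$ noncrossing partitions, $\kappa^2$ is the rotation $p\mapsto p+1$ modulo $l+2$, and $|\pi|+|\kappa\pi|=l+3$. In particular, $p<q$ lie in one block of $\kappa^{-1}\pi$ if and only if $[p+1,q]$ is a union of blocks of $\pi$.
\end{ntn}

\begin{thm}\label{thm:linear}
The constant decompositions of $\M_l$ are the pairs $(\K_\pi,\K_{\kappa\pi})$ with $\pi$ noncrossing. They are distinct if $\sF\neq0$. Each of them lies in a $(2l+4)$-gon of recollements $(\K_{\kappa^k\pi})_k$.
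\end{thm}

\begin{proof}
The exceptional lattices are the interval representations $M_{p,q}$ with support $[p+1,q]$, where $-1\leq p<q\leq l$. A morphism $X\to M_{p,q}\otimes A$ is the same as a morphism $X^q\to A$ vanishing on $X^p$, so $F_{M_{p,q}}X=X^q/X^p$. The exact sequence $M_{u,v}\monic I_v\epic I_u$, where $I_{-1}:=0$, shows that
\begin{equation}\label{eq:arcs}
M_{p,q}\perp M_{u,v}\iff[p+1,q]\text{ contains both or neither of $u$ and $v$}.
\end{equation}
For noncrossing $\pi$, set $\Y_\pi:=\{M_{u,v}\mid u\sim v\}$. Then ${}^\perp\Y_\pi=\Y_{\kappa^{-1}\pi}$ by \eqref{eq:arcs}.

Let $(\X,\Y)$ be a cut. Write $u\sim v$ if the support of each $M\in\X$ contains both or neither of $u$ and $v$. Since supports are intervals, this defines a noncrossing partition $\pi$. By \eqref{eq:arcs}, we have $\Y=\X^\perp=\Y_\pi$, and hence $(\X,\Y)=(\Y_{\kappa^{-1}\pi},\Y_\pi)$.

Conversely, let $\pi$ be noncrossing. List the $M_{u,v}$ for which $u<v$ are consecutive elements of a block, ordered by decreasing $u$. If $M_{p,q}$ precedes $M_{u,v}$, then $u<p$, and $p<v\leq q$ is impossible because $\pi$ is noncrossing. So the list is an exceptional sequence of length $l+2-|\pi|$. The list for $\kappa^{-1}\pi$ followed by that for $\pi$ is exceptional of length $l+1$. It defines a cut with $\X={}^\perp\Y_\pi=\Y_{\kappa^{-1}\pi}$, which equals $(\Y_{\kappa^{-1}\pi},\Y_\pi)$ by the preceding paragraph.

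Theorem~\ref{thm:constant}.(c) now gives $(\Y_{\kappa^{-1}\pi})_\F=\K_\pi$ for all noncrossing $\pi$, and hence $(\Y_\pi)_\F=\K_{\kappa\pi}$. The remaining claims follow from Theorem~\ref{thm:constant}.(d) and $\kappa^{2l+4}=\mathrm{id}$.
\end{proof}

\begin{rmk}
The subcategories $\Delta^{[s,t]}$ and $\Gamma^{[s,t]}$ of \cite{FS25a} are the $\K_\pi$, where $\pi$ consists of singletons and the block $[s,t]$ or its complement, respectively. The first further nontrivial decompositions occur for $l=2$. One of them consists of the objects with $X^0$ and $X^2/X^1$ projective, and those with $X^1$ projective.
\end{rmk}

\section{Nakayama transform and classification}

In this section, we characterize the constant decompositions among all semiorthogonal decompositions of $\M_Q$.

\begin{con}[The Nakayama transform]\label{con:nu}
Let $X\in\M_Q$. By Lemma~\ref{lem:adjoint}, the object $G_{I_i}A$ represents the functor $Y\mapsto\Hom(Y^i,A)$ on $\M_Q$. By the Yoneda lemma, $\partial_{-,X}$ is induced by a unique morphism $\phi$. We define $\nu X$, up to isomorphism, by the distinguished triangle
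\[\bigoplus_aG_{I_{ta}}X^{sa}\xrightarrow{\ \phi\ }\bigoplus_iG_{I_i}X^i\longrightarrow\nu X.\]
For $Y\in\M_Q$, the long exact sequence shows that
\begin{equation}\label{eq:nu}
\Hom^*(Y,\nu X)=0\iff\partial_{\Sigma^kY,X}\text{ is bijective for all }k.
\end{equation}
\end{con}

For the linear quiver, \cite[Con.~5.3]{FS25a} provides an auto-equivalence $\Theta$ of $\M_l$. The $k$th term of $\Theta^{-1}X$ is the pullback of $X^{k-1}\monic X^l$ along $P(X^l)\epic X^l$.

\begin{lem}\label{lem:theta}
For $X\in\M_l$, we have $\nu X\cong\Sigma\Theta^{-1}X$.
\end{lem}

\begin{proof}
Write $\alpha^i\colon X^i\to X^{i+1}$ for the arrows of $X$, and set $X':=(0\monic X^0\monic\cdots\monic X^{l-1})$. Let $\psi\colon X'\to I_l\otimes X^l$ be the morphism with last term $\alpha^{l-1}$. The object $\Theta^{-1}X$ is the pullback of $\psi$ along the admissible epic from the projective object $I_l\otimes P(X^l)$. So it is a cocone of $\psi$.

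At the vertex $k$, the morphism $\phi$ is
\[\bigoplus_{i=k-1}^{l-1}X^i\to\bigoplus_{i=k}^lX^i,\qquad(x_i)_i\mapsto(x_i-\alpha^{i-1}x_{i-1})_i,\quad\text{where }x_l:=0.\]
Its component $\phi'$ with target $\bigoplus_{i<l}G_{I_i}X^i$ is termwise a split epimorphism, and $\ker\ol{\phi'}\cong\ol{X'}$. Hence, $X'$ is a cocone of $\phi'$. By the octahedral axiom, $\nu X$ is a cone of the morphism $X'\to G_{I_l}X^l$ given by the remaining component of $\phi$. This morphism is determined by its last term $-\alpha^{l-1}$, and so equals $-\psi$.
\end{proof}

\begin{thm}\label{thm:main}
Suppose that $\sF$ is connected, and that each of its objects is a finite direct sum of objects with $Q$-admissible local endomorphism rings. For a semiorthogonal decomposition $(\U,\V)$ of $\M_Q$, the following statements are equivalent:
\begin{enumerate}
\item The decomposition is constant.
\item We have $\Hom(V,\nu U)=0$ for all $U\in\U$ and $V\in\V$.
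\item The map $\partial_{V,U}$ is bijective for all $U\in\U$ and $V\in\V$.
\end{enumerate}
\end{thm}

\begin{proof}
Statements (b) and (c) are equivalent by \eqref{eq:nu}. For a cut $(\X,\Y)$, the maps $\partial_{N\otimes B,M\otimes A}$ with $M\in\X$ and $N\in\Y$ are bijective by \eqref{eq:tensor}. The five lemma, applied in each variable, shows that (a) implies (c).

Now assume (c). Fix an indecomposable object $C\in\sF$, set $X:=\Lambda\otimes C$, and choose a distinguished triangle
\[U\longrightarrow X\xrightarrow{\ v\ }V\longrightarrow\Sigma U\]
with $U\in\U$ and $V\in\V$. For each $V'\in\V$, composition with $v$ is a bijection
\begin{equation}\label{eq:univ}
\Hom(V,V')\xrightarrow{\ \cong\ }\Hom(X,V')=\bigoplus_i\Hom(C,V'^i).
\end{equation}
We first construct a cut from $C$, and then show that it does not depend on $C$.

\begin{enumerate}[wide,label=(\arabic*)]
\item \emph{The map $d_{V,V}$ is surjective.} The bijection \eqref{eq:univ} factors through $\Hom(V,V')\to\Hom(\ol V,\ol{V'})$, which is therefore injective. Apply Proposition~\ref{prp:hom}.(b) with $V'=\Sigma V$.

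\item \emph{Each $V^i$ is a direct sum of copies of $C$ in $\sF$.} Consider the homological functors
\[\mathsf A(Z):=\bigoplus_a\Hom(V^{ta},Z^{sa})\quad\text{and}\quad\mathsf B(Z):=\bigoplus_i\Hom(V^i,Z^i)\]
on $\M_Q$. The maps $\partial_{V,-}$ give a commutative diagram with exact rows
\[
\begin{array}{ccccccc}
\mathsf A(X)&\longrightarrow&\mathsf A(V)&\longrightarrow&\mathsf A(\Sigma U)&\longrightarrow&\mathsf A(\Sigma X)\\
\big\downarrow&&\big\downarrow&&\big\downarrow&&\big\downarrow\\
\mathsf B(X)&\xrightarrow{\ v_*\ }&\mathsf B(V)&\longrightarrow&\mathsf B(\Sigma U)&\longrightarrow&\mathsf B(\Sigma X).
\end{array}
\]
The third vertical map is bijective by (c). The fourth is injective by Lemma~\ref{lem:induction}.(b), since $\ol{\Sigma X}\cong\Lambda\otimes\Sigma C$ and each $\Lambda^{\to j}$ is a split monomorphism. Given $f\in\mathsf B(V)$, its image in $\mathsf B(\Sigma U)$ thus comes from an element of $\mathsf A(\Sigma U)$ which vanishes in $\mathsf A(\Sigma X)$. This element lifts to some $g\in\mathsf A(V)$, and $f-\partial g$ comes from $\mathsf B(X)$. Therefore,
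\begin{equation}\label{eq:key}
\mathsf B(V)=\partial_{V,V}\mathsf A(V)+v_*\mathsf B(X).
\end{equation}
Let $C'\not\cong C$ be indecomposable with residue division ring $D'$. Consider the additive functor
\[\mu:=\Hom(C',-)/\rad(C',-)\]
from $\sF$ to finite-dimensional right $D'$-vector spaces. It sends $C'$ to $D'$ and all other indecomposables to zero, and it is full. Since $\mu(X^i)=0$ for all $i$, equation \eqref{eq:key} shows that $\partial_{W,W}$ is surjective for $W:=\mu(\ol V)$. By Lemma~\ref{lem:division}.(b), we have $W=0$. So $C'$ is not a summand of any $V^i$.

\item \emph{The cut associated with $C$.} By (1), (2), and Lemma~\ref{lem:local}, we have $V\cong N\otimes C$, where $N$ is a direct sum of exceptional lattices and $\Ext^1(N,N)=0$. By Theorem~\ref{thm:exc} and Remark~\ref{rmk:split}, there is a complete exceptional sequence $(M_1,\dots,M_n)$ such that $M_{r+1},\dots,M_n$ are the distinct lattices in this direct sum. Let $(\X_C,\Y_C)$ be the resulting cut. For $k>r$, the object $M_k\otimes C$ is a summand of $V$, and lies in $\V=\U^\perp$. Lemmas~\ref{lem:cut} and~\ref{lem:thick} yield
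\begin{equation}\label{eq:inV}
N'\otimes C\in\V\quad\text{for all }N'\in\Y_C.
\end{equation}

\item \emph{We have $M_k\otimes C\in\U$ for $k\leq r$.} We imitate the description of perpendicular categories as module categories, see \cite{GL91}. For $V'\in\V$, consider the $\ZZ Q$-module $H(V'):=\Hom(C,\ol{V'})$. Its underlying group is $\Hom(X,V')$, on which $\ZZ Q$ acts by composition with endomorphisms of $X=\Lambda\otimes C$. By \eqref{eq:univ}, each endomorphism $e$ of $X$ determines a unique $\tilde e\in\Gamma:=\End(V)$ with $\tilde ev=ve$. So $H(V')$ is the restriction of the right $\Gamma$-module $\Hom(V,V')$ along a ring homomorphism $\ZZ Q\to\Gamma^{\mathrm{op}}$ which is independent of $V'$.

The free $\Gamma$-module of rank one restricts to $H(V)\cong N\otimes\End(C)$. A free presentation of $\Hom(V,V')$ therefore restricts to an exact sequence of $\ZZ Q$-modules
\[N\otimes G_1\to N\otimes G_0\to H(V')\to0\]
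with abelian groups $G_0$ and $G_1$. For $k\leq r$, the maps $d_{M_k,N\otimes G_j}=d_{M_k,N}\otimes G_j$ are bijective. Both the source and the target of $d_{M_k,-}$ are exact functors. Hence, $d_{M_k,H(V')}=d_{M_k\otimes C,V'}$ is bijective. This holds for all $V'\in\V$, so $M_k\otimes C\in{}^\perp\V=\U$ by Proposition~\ref{prp:hom}.(b).

\item \emph{The cut does not depend on $C$.} Let $C'$ be indecomposable with $\Hom^*(C,C')\neq0$ or $\Hom^*(C',C)\neq0$. Let $N'\in\Y_{C'}$ and $k\leq r$. Then $M_k\otimes C\in\U$ by (4), and $N'\otimes\Sigma^jC'\in\V$ for all $j$ by \eqref{eq:inV} for $C'$. By semiorthogonality, (c), and \eqref{eq:tensor}, all maps
\[d_{M_k,N'}\otimes\Hom(C,\Sigma^jC')\quad\text{and}\quad d_{M_k,N'}^*\otimes\Hom(\Sigma^jC',C)\]
are bijective. One of these groups of morphisms is nonzero, so $M_k\perp N'$ by Remark~\ref{rmk:split}. This means that $\Y_{C'}\subseteq\Y_C$. The assumption on $C$ and $C'$ is symmetric, so $\Y_{C'}=\Y_C$.

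The indecomposables $C'$ with $\Y_{C'}=\Y_C$ are thus orthogonal to all others, in both directions and in all degrees. The additive hulls of these two classes decompose $\sF$ into a product of triangulated subcategories. Since $\sF$ is connected, all indecomposables give the same cut $(\X,\Y)$.

\item \emph{We have $\V=\Y_\F$.} By \eqref{eq:inV} and (5), $\Y_\F\subseteq\V$. The left adjoint $\M_Q\to\V$ of the inclusion is triangulated and essentially surjective. By (3), it sends each $\Lambda\otimes C$ into the thick subcategory $\Y_\F$. These objects generate $\M_Q$ as a thick subcategory, see Proposition~\ref{prp:hom}.(a). Hence, $\V=\Y_\F$ and $\U={}^\perp\V=\X_\F$.\qedhere
\end{enumerate}
\end{proof}

\begin{rmk}
Condition (b) is not automatic. If $Q$ has one vertex, then $\M_Q=\sF$, and only the two trivial decompositions are constant. A list of all decompositions for arbitrary $\F$ would thus include those of every algebraic triangulated category.
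\end{rmk}

\section{Duality and applications}

In this section, we verify the condition of Theorem~\ref{thm:main} by means of Serre duality and Auslander--Reiten duality. We then derive the Jordan--H\"older theorem and give examples.

\begin{prp}\label{prp:serre}
Let $\sF$ be hom-finite over a field, with Serre functor $S$. A semiorthogonal decomposition $(\U,\V)$ of $\M_Q$ satisfies $\Hom(\V,\nu\U)=0$ if and only if $S\ol V\in\V$ for all $V\in\V$.
\end{prp}

\begin{proof}
The duality between $\Hom(B,A)$ and $\Hom(A,SB)$ is natural in $A$ and $B$. It therefore identifies $\partial_{V,U}$ with the transpose of $d_{\ol U,S\ol V}$. By Proposition~\ref{prp:hom}.(b), the latter maps are bijective for all $U\in\U$ and $V\in\V$ if and only if all $S\ol V$ lie in $\U^\perp=\V$. Now apply \eqref{eq:nu}.
\end{proof}

Let $(R,\mm,K)$ be a commutative Gorenstein local ring. The maximal Cohen--Macaulay modules form a Frobenius category $\MCM(R)$, whose stable category is the singularity category $D_{\mathrm{sg}}(R)$, see \cite[Thm.~4.4.1]{Buc21}. Its groups of morphisms need not have finite length, but there is a partial duality:

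\begin{thm}[{\cite{Aus78}, \cite[Lem.~3.10]{Yos90}}]\label{thm:AR}
Let $R$ be henselian and $\F=\MCM(R)$. For $A,B\in\F$ with $B$ locally free on the punctured spectrum, $\Hom_{\sF}(B,A)$ is Matlis dual to $\Hom_{\sF}(A,\Sigma^{\dim R-1}B)$, naturally in $A$ and $B$.\qed
\end{thm}

\begin{prp}\label{prp:gor}
Let $R$ be henselian and $\F=\MCM(R)$. If $X,Y\in\M_Q$ satisfy $\Hom^*(X,Y)=0$, then $\Hom^*(Y,\nu X)=0$.
\end{prp}

\begin{proof}
Let $x_1,\dots,x_e$ generate $\mm$. Set $Y_0:=Y$, and let $Y_j$ be a cone of $x_j\colon Y_{j-1}\to Y_{j-1}$ in $\M_Q$. Then $\Hom^*(X,Y_e)=0$. At any prime ideal other than $\mm$, some $x_j$ is a unit. So the terms of $Y_e$ and of its suspensions are locally free on the punctured spectrum. By Theorem~\ref{thm:AR}, each $\partial_{\Sigma^kY_e,X}$ is Matlis dual to the bijection $d_{X,\Sigma^{k+\dim R-1}Y_e}$. Hence, $\Hom^*(Y_e,\nu X)=0$ by \eqref{eq:nu}.

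If $\Hom^*(Y_j,\nu X)=0$, then $x_j$ acts bijectively on each of the finitely generated $R$-modules $\Hom(Y_{j-1},\Sigma^k\nu X)$. These vanish by Nakayama's lemma. Descending induction on $j$ gives the claim.
\end{proof}

\begin{lem}\label{lem:connected}
If $R$ is not regular, then $D_{\mathrm{sg}}(R)$ is connected.
\end{lem}

\begin{proof}
Let $x\in\mm\setminus\mm^2$ be a regular element. As observed by Nagata, $\mm/x\mm\cong K\oplus\mm/(x)$, because $(x)/x\mm$ embeds into $\mm/\mm^2$. In the singularity category of a local ring, the residue field is the suspension of the maximal ideal. So $K$ is a summand of $R/(x)\otimes^L_RK$ in $D_{\mathrm{sg}}(R/(x))$.

By prime avoidance, we can iterate this until we reach an artinian quotient $R'$ of $R$ by a regular sequence. The functor $\beta:=R'\otimes^L_R-\colon D_{\mathrm{sg}}(R)\to D_{\mathrm{sg}}(R')$ is left adjoint to restriction, and $K$ is a summand of $\beta K$. Since $R$ is not regular, $R'$ is not a field. So $K$ has endomorphism ring $K$ in $D_{\mathrm{sg}}(R')$. In particular, $D_{\mathrm{sg}}(R)\neq0$.

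Suppose that $D_{\mathrm{sg}}(R)=\C_1\times\C_2$, and write $K=B_1\oplus B_2$ accordingly. We may assume that $K$ is a summand of $\beta B_1$. The restriction of $\beta B_1$ is the tensor product of $B_1$ with a Koszul complex, and lies in $\C_1$. For a maximal Cohen--Macaulay module $A\in\C_2$, it follows that $\Hom^*(\beta A,\beta B_1)=0$, and hence $\Hom^*(A,K)=\Hom^*(\beta A,K)=0$. Then $\Ext^1_R(A,K)=0$, and $A$ is free. Thus, $\C_2=0$.
\end{proof}

We are now ready to prove Theorems~\ref{C} and~\ref{D}.

\begin{cor}\label{cor:all}
Let $\F$ be as in Theorem~\ref{C}. Then all semiorthogonal decompositions of $\M_Q$ are constant, and their poset is isomorphic to $\NC(Q)$. The $m$-gons of recollements in $\M_l$ are the families $(\K_{\kappa^k\pi})_{k\in\ZZ/m\ZZ}$, where $\pi$ is noncrossing and $\kappa^m\pi=\pi$.
\end{cor}

\begin{proof}
In both cases, $\sF$ is Krull--Schmidt, and its residue division rings are finite-dimensional over a central subfield. In case (b), it is connected by Lemma~\ref{lem:connected}. So Theorem~\ref{thm:main} applies. Its condition (b) holds for every decomposition by Proposition~\ref{prp:serre} or Proposition~\ref{prp:gor}, respectively. The poset is given by Theorems~\ref{thm:NC} and~\ref{thm:constant}.(d). By Theorem~\ref{thm:linear}, each member of a polygon in $\M_l$ is $\K_\pi$ for a unique noncrossing $\pi$, and its successor is $\K_{\kappa\pi}$.
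\end{proof}

\begin{cor}\label{cor:JH}
Let $\F$ be as in Theorem~\ref{C}. Each semiorthogonal decomposition $(\T_1,\dots,\T_m)$ of $\M_Q$ with nonzero components arises from one in Theorem~\ref{thm:constant}.(b) by merging consecutive components. The decompositions without proper refinement thus correspond bijectively to the complete exceptional sequences, and have $n$ components, each triangle equivalent to $\sF$. In particular, Theorem~\ref{D} holds.
\end{cor}

\begin{proof}
For $k\in\{0,\dots,m\}$, the subcategories generated by $\T_1,\dots,\T_k$ and by $\T_{k+1},\dots,\T_m$ form a semiorthogonal decomposition. By Corollary~\ref{cor:all}, it comes from a cut $(\X_k,\Y_k)$, and $\X_{k-1}\subseteq\X_k$.

Suppose that one complete exceptional sequence defines the cuts with indices $0,\dots,k-1$, at positions $r_0\leq\dots\leq r_{k-1}$. Keep its first $r_{k-1}$ terms, which lie in $\X_k$, and append the second part of a sequence defining $(\X_k,\Y_k)$. The result is exceptional by Lemma~\ref{lem:cut}. We complete it by inserting terms between the two parts. Since a cut is determined by either part of a defining sequence, the new sequence defines the cuts with indices $0,\dots,k$.

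By induction, a single sequence $(M_1,\dots,M_n)$ defines all the cuts. By Theorem~\ref{thm:constant}, we obtain
\[\T_k=(\X_k)_\F\cap(\Y_{k-1})_\F=\{M_j\mid r_{k-1}<j\leq r_k\}_\F.\]
In particular, $m\leq n$, so the decompositions in Theorem~\ref{thm:constant}.(b) have no proper refinement. For an exceptional lattice $M$, the set $\{M\}$ is the first part of a cut. So $\{M\}_\F$ determines $M$ by Theorem~\ref{thm:constant}.(d), and distinct sequences give distinct decompositions.

For the linear quiver, the finest decompositions correspond to the maximal chains of noncrossing partitions of $l+2$ points. Their number is $(l+2)^l$, see \cite{Kre72}. Finally, triangle equivalences preserve decompositions without proper refinement, which gives the last claim of Theorem~\ref{D}.
\end{proof}

\begin{exa}\label{exa}\
\begin{enumerate}[wide]
\item Let $\F$ be the category of finite-dimensional modules over a connected, non-simple symmetric algebra. Then $\Sigma^{-1}$ is a Serre functor of $\sF$. The simple modules generate $\sF$ and are linked by nonzero extensions, so $\sF$ is connected, and Theorem~\ref{C}.(a) applies.

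\item For $R=K[x]/(x^m)$ or $R=\ZZ/p^m$ with $m\geq2$, the category $\M_1$ is the stable category of invariant subspaces of nilpotent operators, or of subgroups of finite abelian groups annihilated by $p^m$. It has exactly three nontrivial semiorthogonal decompositions for every $m$, although the invariant subspace problem is wild for $m\geq7$, see \cite{RS08}.

\item Let $f\neq0$ lie in the square of the maximal ideal of a complete regular local ring $T$. The stable category of matrix factorizations of $f$ with $l+2$ factors is equivalent to $\M_l$ for $\F=\MCM(T/(f))$, see \cite[\S1]{FS25a} and \cite{FS25b}. By Theorem~\ref{C}.(b), it has exactly $\frac1{l+3}\binom{2l+4}{l+2}$ semiorthogonal decompositions. By Theorem~\ref{D}, it determines the number of factors and the category $D_{\mathrm{sg}}(T/(f))$.

\item Let $Z$ be a connected smooth projective variety with trivial canonical bundle. Let $\F$ consist of the bounded below complexes of injective quasi-coherent sheaves with bounded coherent cohomology, with the degreewise split exact structure. Then $\sF\simeq D^b(Z)$ satisfies Theorem~\ref{C}.(a). Let $Q$ be the Kronecker quiver with arrows $a,b\colon0\to1$, and let $x,y$ be coordinates on $\PP^1$. The cone of
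\[X^a\boxtimes x+X^b\boxtimes y\colon X^0\boxtimes\OO(-1)\to X^1\boxtimes\OO\]
defines a triangulated functor $\M_Q\to D^b(Z\times\PP^1)$. It sends $P_0\otimes A$ to $A\boxtimes\OO(1)$ and $P_1\otimes A$ to $A\boxtimes\OO$. By the K\"unneth formula, it is fully faithful on these generators. Since their images generate, it is an equivalence. Under it, the exceptional lattices correspond to the line bundles $\OO(k)$, up to suspension. So the only nontrivial semiorthogonal decompositions of $D^b(Z\times\PP^1)$ are
\[\left(D^b(Z)\boxtimes\OO(k+1),\ D^b(Z)\boxtimes\OO(k)\right),\qquad k\in\ZZ.\]
\end{enumerate}
\end{exa}

\begin{thebibliography}{GKKP23}

\bibitem[AS16]{AS16} B.~Antieau and G.~Stevenson, \emph{Derived categories of representations of small categories over commutative noetherian rings}, Pacific J. Math. 283 (2016), arXiv:1507.00456.

\bibitem[Aus78]{Aus78} M.~Auslander, \emph{Functors and morphisms determined by objects}, Lecture Notes in Pure and Appl. Math. 37, Dekker, 1978.

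\bibitem[BM24]{BM24} J.~Brightbill and V.~Miemietz, \emph{The $N$-stable category}, Math. Z. 307 (2024).

\bibitem[Bri99]{Bri99} T.~Bridgeland, \emph{Equivalences of triangulated categories and Fourier--Mukai transforms}, Bull. London Math. Soc. 31 (1999).

\bibitem[Buc21]{Buc21} R.-O.~Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem[B\"uh10]{Buh10} T.~B\"uhler, \emph{Exact categories}, Expo. Math. 28 (2010).

\bibitem[CB93]{CB93} W.~Crawley-Boevey, \emph{Exceptional sequences of representations of quivers}, CMS Conf. Proc. 14, 1993.

\bibitem[CB96]{CB96} W.~Crawley-Boevey, \emph{Rigid integral representations of quivers}, CMS Conf. Proc. 18, 1996. See also arXiv:2301.04941.

\bibitem[Che11]{Che11} X.-W.~Chen, \emph{The stable monomorphism category of a Frobenius category}, Math. Res. Lett. 18 (2011).

\bibitem[FS25a]{FS25a} J.~Frank and M.~Schulze, \emph{On the triangulated structure of stable monomorphism categories}, arXiv:2502.20942.

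\bibitem[FS25b]{FS25b} J.~Frank and M.~Schulze, \emph{Categorical matrix factorizations and monomorphism categories}, arXiv:2504.06052.

\bibitem[GKKP23]{GKKP23} N.~Gao, J.~K\"ulshammer, S.~Kvamme, and C.~Psaroudakis, \emph{A functorial approach to monomorphism categories II: Indecomposables}, arXiv:2303.07753.

\bibitem[GL91]{GL91} W.~Geigle and H.~Lenzing, \emph{Perpendicular categories with applications to representations and sheaves}, J. Algebra 144 (1991).

\bibitem[GLS18]{GLS18} C.~Gei\ss, B.~Leclerc, and J.~Schr\"oer, \emph{Rigid modules and Schur roots}, arXiv:1812.09663.

\bibitem[G\v{S}16]{GS16} M.~Groth and J.~\v{S}\v{t}ov\'i\v{c}ek, \emph{Abstract representation theory of Dynkin quivers of type $A$}, Adv. Math. 293 (2016).

\bibitem[Hap88]{Hap88} D.~Happel, \emph{Triangulated categories in the representation theory of finite-dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, 1988.

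\bibitem[HK16]{HK16} A.~Hubery and H.~Krause, \emph{A categorification of non-crossing partitions}, J. Eur. Math. Soc. 18 (2016), arXiv:1310.1907.

\bibitem[HR82]{HR82} D.~Happel and C.~M.~Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. 274 (1982).

\bibitem[IKM16]{IKM16} O.~Iyama, K.~Kato, and J.~Miyachi, \emph{Polygon of recollements and $N$-complexes}, preprint, 2016.

\bibitem[IS10]{IS10} K.~Igusa and R.~Schiffler, \emph{Exceptional sequences and clusters}, J. Algebra 323 (2010).

\bibitem[IT09]{IT09} C.~Ingalls and H.~Thomas, \emph{Noncrossing partitions and representations of quivers}, Compos. Math. 145 (2009).

\bibitem[K\"oh10]{Koh10} C.~K\"ohler, \emph{Thick subcategories of finite algebraic triangulated categories}, arXiv:1010.0146.

\bibitem[Kre72]{Kre72} G.~Kreweras, \emph{Sur les partitions non crois\'ees d'un cycle}, Discrete Math. 1 (1972).

\bibitem[LS26]{LS26} A.~Lehmann and N.~Sibilla, \emph{An Orlov theorem for matrix factorizations with multiple factors}, arXiv:2605.01641.

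\bibitem[LZ13]{LZ13} X.-H.~Luo and P.~Zhang, \emph{Monic representations and Gorenstein-projective modules}, Pacific J. Math. 264 (2013).

\bibitem[Nee01]{Nee01} A.~Neeman, \emph{Triangulated categories}, Ann. of Math. Stud. 148, Princeton Univ. Press, 2001.

\bibitem[Pir23]{Pir23} D.~Pirozhkov, \emph{Stably semiorthogonally indecomposable varieties}, \'Epijournal G\'eom. Alg\'ebrique 7 (2023), arXiv:2011.12743.

\bibitem[Rin94]{Rin94} C.~M.~Ringel, \emph{The braid group action on the set of exceptional sequences of a hereditary Artin algebra}, Contemp. Math. 171, 1994.

\bibitem[RS08]{RS08} C.~M.~Ringel and M.~Schmidmeier, \emph{Invariant subspaces of nilpotent linear operators.~I}, J. Reine Angew. Math. 614 (2008).

\bibitem[Yos90]{Yos90} Y.~Yoshino, \emph{Cohen--Macaulay modules over Cohen--Macaulay rings}, London Math. Soc. Lecture Note Ser. 146, 1990.

\end{thebibliography}

\end{document}
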